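# More than $10^{250}$ Calabi–Yau Manifolds from the Kreuzer–Skarke List

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Kreuzer–Skarke list gives rise to more than $10^{250}$ simply connected, projective Calabi–Yau threefolds, no two of which are homotopy equivalent. The best known upper bound for the whole list is about $10^{296}$. The proof recovers the triangulation that defines each manifold from its cubic intersection form.

---

A list of constructions is not yet a list of manifolds, since two entries may describe the same space. The difficulty has grown with the lists, whose history is told by Candelas [1]. It was present for the complete intersections and for the 7,555 weighted hypersurfaces. It became acute when Kreuzer and Skarke [2], following Batyrev [3], enumerated the 473,800,776 reflexive polyhedra in four dimensions. These give 30,108 pairs of Hodge numbers, and so at least that many manifolds. A polyhedron determines a smooth manifold only after it has been triangulated, however, and the Hodge numbers do not see the triangulation.

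By a theorem of Wall [4], a simply connected Calabi–Yau threefold with torsion-free homology is determined, as a smooth manifold, by its Hodge numbers, cubic form and second Chern class. These depend only on the triangulations of the two-faces. Demirtas, McAllister and Rios-Tascon [5] used this to bound the number of manifolds in the list by $10^{428}$. MacFadden, Orevkov and Stepniczka [6] have lowered the bound to $1.211\times10^{296}$. They also exhibit $10^{276}$ ways of triangulating the two-faces, but stress that these need not give different manifolds, and that they know of no nontrivial lower bound beyond direct enumeration at small $h^{11}$, such as that of [7, 8]. The obstacle is to decide whether two cubic forms, in several hundred variables, differ by a change of basis.

We shall settle this for a large family of triangulations, with the following result.

**Theorem.** *The Kreuzer–Skarke polyhedron with $(h^{11},h^{21})=(491,11)$ gives rise to more than $10^{250}$ smooth, projective, simply connected Calabi–Yau threefolds whose integral cohomology rings are pairwise non-isomorphic.*

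The polyhedron is the simplex
$$
\Delta:\qquad c,d,e\ge0,\qquad |\tau|\le 42-6c-14d-21e ,
$$
in the lattice of integer points $(\tau,c,d,e)$, with the origin placed at $(0,1,1,1)$. The linear functions are therefore the combinations of $\tau$, $c-1$, $d-1$ and $e-1$. This is the Newton polyhedron of $\mathbb P^4_{(1,1,12,28,42)}[84]$, and we use the cones over its faces for the fan. Its vertices are $A=(42,0,0,0)$, the image of $A$ under $\tau\to-\tau$, and the three *apexes*
$$
v_c=(0,7,0,0),\qquad v_d=(0,0,3,0),\qquad v_e=(0,0,0,2).
$$
The apexes span a unimodular triangle. There are three *large* two-faces, on which two of $c,d,e$ vanish. There are three *small* two-faces $\theta_{cd},\theta_{ce},\theta_{de}$ on the right, each spanned by $A$ and two apexes, and three more on the left.

Apart from the apexes, the points of the large faces lie in ten *rows*, along which only $\tau$ varies. We call these $0$, $c_1,\dots,c_6$, $d_1,d_2$ and $e_1$, according to the value of the nonzero coordinate among $c,d,e$. Neighbouring rows are arranged as in the $E_{10}$ diagram
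$$
\begin{array}{ccccccccccc}
&&&&e_1\\
&&&&|\\
d_2&-&d_1&-&0&-&c_1&-&\cdots&-&c_6
\end{array}
$$
Row $\alpha$ consists of the points $(\tau,\alpha)$ with $|\tau|\le n_\alpha$. In the order just listed,
$$
n_\alpha=42;\quad 36,30,24,18,12,6;\quad 28,14;\quad 21 .
$$
It will matter that these numbers are distinct. Each row has a *midpoint* $o_\alpha=(0,\alpha)$ and two *endpoints*. We write $\beta\sim\alpha$ if $\beta$ is a neighbouring row, or the apex that continues an arm of the diagram beyond $\alpha$. In such formulas an apex is treated as a single point $o_\beta$ with $\tau=0$.

The triangulations use all 495 lattice points of the two-faces. We call their edges *segments*, and call two points *adjacent* if a segment joins them. The small faces are triangulated once and for all, in the same way on both sides. The table lists the neighbours of each interior point in cyclic order, in the two coordinates that name the face.

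| Face | Point | Neighbours |
|---|---|---|
| $\theta_{cd}$ | 11 | 00, 10, 20, 21, 12, 02, 01 |
| | 21 | 20, 30, 40, 31, 22, 12, 11 |
| | 31 | 40, 50, 60, 41, 22, 21 |
| | 41 | 60, 70, 22, 31 |
| | 12 | 11, 21, 22, 03, 02 |
| | 22 | 12, 21, 31, 41, 70, 03 |
| $\theta_{ce}$ | 11 | 00, 10, 20, 30, 21, 02, 01 |
| | 21 | 30, 40, 50, 31, 02, 11 |
| | 31 | 50, 60, 70, 02, 21 |
| $\theta_{de}$ | $z=11$ | 00, 10, 20, 30, 02, 01 |

In the large faces we draw all segments along the rows, join the midpoints of neighbouring rows, and join each apex to every point of the row next to it. This leaves nine strips on each side of $\tau=0$. A triangulation of the right strip between rows $\alpha$ and $\beta$ is a monotone lattice path from $(0,0)$ to $(n_\alpha,n_\beta)$. The point $(i,j)$ of the path stands for the segment from $(i,\alpha)$ to $(j,\beta)$.

A choice of nine paths will be called a *pattern*. Since the diagram is a tree, the paths can be merged into a *word* of 231 letters, in which $\alpha$ occurs $n_\alpha$ times. Each path is recovered by reading only its own two letters. We call a pattern *admissible* if

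1. in each of the three strips that border row $0$, the last step is along row $0$;
2. every chain of segments through the rows, from a midpoint to an endpoint, has length at least four.

By the first condition, the word can be chosen to end with the letter $0$.

Any two admissible patterns, one for each side, give a projective manifold. To see this, give the points of the small faces the heights $\Lambda(d^2-de+e^2)+\eta$, with $\Lambda$ large. Here $\eta$ vanishes for $c=0$, and its successive slopes in the $c$ direction are
$$
1,3,\dots,13\ \ (d=e=0);\qquad 0,4,8,12\ \ (d=1);\qquad 2,6\ \ (d=2);\qquad 0,6,10\ \ (e=1).
$$
These heights are strictly convex across each segment of the table. Extend them to be constant along the rows. Then add a small multiple of the function that vanishes at the midpoints and has outward slope $k$ on the row segment belonging to the $k$th letter of either word. The result induces the prescribed triangulation on every two-face. Perturbing generically, lowering the origin, and inserting the points interior to facets by stellar subdivision, we obtain a fine, regular, star triangulation of $\Delta$.

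By [3], the generic anticanonical hypersurface $X$ is a smooth projective Calabi–Yau threefold. By [9], its fundamental group is the quotient of the lattice by the points of the two-faces, which is trivial here. Our main task is to prove the following.

**Reconstruction.** *The cubic form on $H^2(X,\mathbb Z)$ determines the two admissible patterns, up to their interchange.*

Before doing so, we count the patterns. Call a point $(\tau,\alpha)$ with $\tau\geq0$ *early* if $\tau\le\lfloor n_\alpha/3\rfloor$, and *late* if $\tau\ge n_\alpha-\lfloor n_\alpha/3\rfloor$. Condition 2 holds if the row points adjacent to midpoints are early, those adjacent to endpoints are late, and no segment joins an early point to a late one. Segments along the rows cause no trouble. For a strip with sides $k,n$, put $u=\lfloor k/3\rfloor$ and $v=\lfloor n/3\rfloor$. The number of paths that violate these requirements is at most
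$$
B=2\left[\binom{k+n-u-1}{n}+\binom{k+n-v-1}{k}+\sum_{i\le u}\binom{n-v+u}{i}\binom{k-u+v}{k-i}\right].
$$
The first two terms count the paths through $(u+1,0)$ and $(0,v+1)$. The sum counts those that meet the region $i\le u$, $j\ge n-v$. The factor 2 accounts for reversal of the path. Evaluating these expressions gives the following bounds.

| $(k,n)$ | $\binom{k+n}{k}\ge$ | $B\big/\binom{k+n}{k}\le$ | Fraction kept $\ge$ |
|---|---|---|---|
| (6,12) | $1.85\times10^{4}$ | 0.64 | 0.36 |
| (12,18) | $8.64\times10^{7}$ | 0.20 | 0.80 |
| (18,24) | $3.53\times10^{11}$ | 0.09 | 0.91 |
| (24,30) | $1.40\times10^{15}$ | 0.04 | 0.96 |
| (30,36) | $5.51\times10^{18}$ | 0.02 | 0.98 |
| (14,28) | $5.28\times10^{10}$ | 0.08 | 0.92 |
| (36,42) | $2.16\times10^{22}$ | 0.008 | 0.53 |
| (28,42) | $2.79\times10^{19}$ | 0.02 | 0.58 |
| (21,42) | $2.76\times10^{16}$ | 0.03 | 0.63 |

In the last three lines we subtract from $42/(k+42)$, the fraction of paths that satisfy condition 1. The strips are independent, so the number $N$ of admissible patterns satisfies
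$$
N>0.043\times3.8\times10^{126}>1.6\times10^{125},\qquad \tfrac12N(N+1)>10^{250}.
$$
An isomorphism of cohomology rings preserves the cubic form up to sign, and the sign can be removed by negating $H^2$. So the Theorem follows from Reconstruction.

We need a convenient description of the cubic form. Each of the 495 points $p$ gives a divisor $D_p$ on $X$. The edges dual to the large and small faces have length one, so these divisors are irreducible. They span $H^2(X,\mathbb Q)$, subject only to the four linear relations [3]. A class $f=\sum f(p)D_p$ is thus a function on the points, taken modulo linear functions.

We regard a product $\gamma=fg$ as a functional on $H^2$, and write $\gamma(p)=fgD_p$. Then $\sum\gamma(p)\,p=0$, so $\gamma$ is a linear relation among the points, which we also write as $\sum\gamma(p)[p]$. The relation $gD_q$ is supported on the star $\operatorname{St}(q)$, which consists of $q$ and the points adjacent to it.

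The third vertices of the triangles on a segment $pq$ will be called its *opposite points*. There are three of them if $pq$ lies on an edge of $\Delta$, and otherwise two. If $p$ and $q$ are not both apexes, there is just one relation, up to scale, among $p$, $q$ and the opposite points. By the usual toric intersection rules,
$$
C_{pq}=D_pD_q
$$
is this relation, normalised to have coefficient 1 at each opposite point. In particular, for $q$ interior to a two-face, $gD_q=0$ if and only if $g$ is affine on $\operatorname{St}(q)$.

The $D_p$ also generate the lattice $H=H^2(X,\mathbb Z)$. If $f$ is an integral class, each $C_{pq}(f)$ is an integer, so $f$ is affine modulo $\mathbb Z$ on each two-face. Subtract a linear function so that $f$ vanishes at $A$ and at the three adjacent endpoints. Then $f$ is integral on the right small faces. The relation for the segment from $A$ to one of those endpoints shows that $f$ is integral at $(41,0)$. It is therefore integral on the large faces, and so on the left small faces.

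Our triangulations have a further property that we use repeatedly:

$(*)$ *The common neighbours of the ends of a segment are its opposite points, and no two of these are adjacent.*

Indeed, mutually adjacent points lie in a common two-face. This is clear if one is interior to a small face, and otherwise follows from the diagram of rows. Within a two-face any three mutually adjacent points bound a single triangle, as one sees from the strips and the table.

Finally, write $Q_g(f)=gf^2$. By the Hodge index theorem, $Q_\omega$ has signature $(1,490)$ for ample $\omega$, and each $Q_{D_p}$ has at most one positive eigenvalue. We shall use the following elementary property of such forms.

$(**)$ *Suppose $Q_g$ has at most one positive eigenvalue, $gu\neq0$ and $gu^2=0$. Then $Q_g\le0$ on the orthogonal complement of $u$. If $Q_g(f)=0$ there, then $gf$ is a multiple of $gu$.*

How is a triangulation to be read from a cubic form with no preferred basis? We first identify the class of the K3 fibre associated with the slice $\tau=0$, and then the divisors on either side of this slice. We then move outwards, one letter of the word at a time. Throughout, we shall look for classes whose multiplication has rank one.

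Let $R_+$ and $R_-$ be the sets of points with $\tau>0$ and $\tau<0$. Let $V_\pm\subset H$ be the lattices freely generated by their divisors. Let $Z\subset V_+$ be generated by the divisors of the ten interior points of the right small faces.

**(A)** *Let $Y\subset R_+$, and suppose that $gD_q=\lambda(q)\gamma$ for all $q\in Y$, with $\lambda,\gamma\ne0$. Let $P\subset Y$ be the support of $\lambda$, and $S$ that of $\gamma$. Then $S\subset\operatorname{St}(q)$ for every $q\in P$. Either $S\cap Y$ is empty, or $S\cap Y=P$ and $\lambda\propto\gamma|_Y$. In the second case $P$ is a single point, or else a segment $qq'$ with no opposite point in $Y$ and with $\gamma\propto C_{qq'}$.*

The first assertion is clear. The alternative follows from
$$
\lambda(q)\gamma(q')=gD_qD_{q'}=\lambda(q')\gamma(q).
$$
In the second case the points of $P$ are mutually adjacent. If $q,q'$ are two of them, then $\gamma\propto C_{qq'}$ by $(*)$, so $S$ contains every opposite point. An opposite point in $Y$ would lie in $P$ and be adjacent to the others, contrary to $(*)$.

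**(B)** *Suppose that $gZ$ has rank one, with generator $\gamma$. Then one of the following holds.*

*(a) $\gamma$ is supported on $A$ and the next two points along the edge to one of the apexes.*

*(b) On the right small faces, $g$ is a linear function plus a nonzero multiple of $D_z$. In this case $\gamma\propto D_z^2=6[z]-[A]-2[v_d]-3[v_e]$.*

Apply (A) to the ten interior points. Suppose first that $S$ contains none of them and $|P|\ge2$. Since $S$ lies in a facet, it has at least three points, and these are common boundary neighbours of two interior points. The table shows that the only possibilities are the three in (a).

Otherwise $P$ is a point or a segment, and lies in one small face $\theta$. Then $g$ is affine on the other two. After subtracting a linear function, we may assume that $g$ vanishes on the boundary of $\theta$. If $\theta=\theta_{de}$ we have (b).

If $\theta=\theta_{cd}$, every segment between interior points has an interior opposite point, so $P$ is a single point. The other five interior points form a connected set, so $g$ is affine on the union of their stars. This union contains $P$ and three non-collinear boundary points. Hence $g=0$ on $\theta$, which is a contradiction.

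If $\theta=\theta_{ce}$, each of the three stars contains three non-collinear boundary points. So $g$ vanishes on the star of any interior point outside $P$. The only possibility is that $P=\{21,q\}$, with $q=11$ or $31$, and that $g\propto D_q$ on $\theta$. But $D_q^2$ is nonzero at $A$ or $v_c$ respectively, and neither is in $\operatorname{St}(21)$. This proves (B).

We come now to the K3 fibre. Put
$$
K=\sum_{p\in R_+}\tau(p)D_p=\sum_{p\in R_-}|\tau(p)|D_p .
$$
No segment joins $R_+$ to $R_-$, so $V_+V_-=0$. Hence $KV_\pm=0$ and $K^2=0$. Also $V_+\cap V_-=\mathbb ZK$. The relations $C_{pq}$ between midpoints give
$$
KD_{o_\alpha}=\sum_{\beta\sim\alpha}[o_\beta]-2[o_\alpha].
$$
The group $H/(V_++V_-)$ is free of rank ten. On the ten $D_{o_\alpha}$, the form $Q_K$ is minus the Cartan matrix of $E_{10}$, which has signature $(1,9)$. So $K$ is primitive, and $V_++V_-$ is exactly the set of integral classes that it annihilates. Applying $(**)$ to an ample class, we see also that
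$$
f^2=fK=0\quad\Longrightarrow\quad f\in\mathbb QK. \tag{1}
$$

**(C)** *$K$ is the only primitive class $g$ for which $g^2=0$ and $Q_g$ has rank ten and signature $(1,9)$.*

The signature excludes $-K$, so suppose that $g$ is not proportional to $K$. By (1), $\gamma=gK$ is nonzero. Write $g\equiv\sum m_\alpha D_{o_\alpha}$ modulo $V_++V_-$. Since $Kg^2=0$, the vector $m$ is a nonzero null vector for $E_{10}$.

Deleting any node other than $c_6$ leaves a diagram of finite type, so $m_\alpha\ne0$ for all $\alpha\ne c_6$. It follows that $\gamma$ is nonzero at $v_d$, and at one of $v_c$ and $o_{c_6}$. It is also nonzero at some midpoint, because the Cartan matrix is nonsingular.

Consider the ten-dimensional space $H_{\mathbb Q}/\ker Q_g$, in which $K$ is a nonzero null vector. The images of $V_+$ and $V_-$ in the negative definite space $K^\perp/K$, of dimension eight, are orthogonal. One of them has dimension at most four, so by symmetry we may assume
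$$
\operatorname{rank}(gV_+)\le5. \tag{2}
$$

Let $G$ be the graph of the segments $pq$ with $gD_pD_q\neq0$. Split the sum $K=\sum_{R_+}\tau(p)D_p$ into pieces $K_\Gamma$, one for each component $\Gamma$ of $G$ restricted to $R_+$. Then $gK_\Gamma^2=gK_\Gamma K=0$, so each $gK_\Gamma$ is a multiple of $\gamma$ by $(**)$. Choose $\Gamma$ so that this multiple is nonzero. Every point in the support of $\gamma$ is then joined to $\Gamma$ in $G$.

If $q_0,\dots,q_l$ is a path in $G$ with no shortcuts, the matrix
$$
\bigl(gD_{q_i}D_{q_{j-1}}\bigr)_{1\le i,j\le l}
$$
is triangular and nonsingular. Suppose that $\Gamma$ lies in the rows. Take a shortest path from $v_d$, through $\Gamma$, to a neighbour of $v_c$ or $o_{c_6}$. It visits the eight rows $d_2,d_1,0,c_1,\dots,c_5$, and this contradicts (2).

So $\Gamma$ contains an interior point of a small face. It then contains an endpoint, and $gZ\ne0$. Case (a) of (B) cannot occur, since by $(**)$ the generator of $gZ$ would be a multiple of $gK$, which is supported on $\tau=0$. Case (b) cannot occur, since it gives $g^2D_z\ne0$. Hence $gZ$ has rank at least two.

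Now take a shortest path from a midpoint, through $\Gamma$, to an endpoint. It has $l\ge4$ by admissibility, and the relations in $gZ$ vanish at $q_0,\dots,q_{l-1}$. Thus $\operatorname{rank}(gV_+)\ge l+2\ge6$, again contradicting (2). This proves (C).

**(D)** *The cubic form determines the unordered pair $\{V_+,V_-\}$.*

For ample $\omega$, the form $-Q_\omega$ is positive definite on
$$
(V_++V_-)/\mathbb ZK=V_+/\mathbb ZK\oplus V_-/\mathbb ZK .
$$
Eichler's theorem [10] states that a positive definite lattice is uniquely an orthogonal sum of indecomposable sublattices. Any two orthogonal splittings therefore have a common refinement. So it suffices to show that $V_+/\mathbb ZK$ is not the direct sum of two nonzero sublattices whose product is zero.

Let $\pi$ be the projection onto one summand of such a splitting. For distinct $p,q\in R_+$ the relation
$$
\delta_{pq}=(\pi D_p)D_q=D_p(\pi D_q)
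$$
is supported on $\operatorname{St}(p)\cap\operatorname{St}(q)$.

If $p,q$ are not adjacent, then $\delta_{pq}(r)=D_pD_q(\pi D_r)=0$ for $r\in R_+$, so the support lies in $\tau=0$. The neighbours with $\tau=0$ of a point of $R_+$ are independent, unless they consist of some $o_\alpha$ and all $o_\beta$ with $\beta\sim\alpha$. In that case the point is $(1,\alpha)$, so this cannot hold for both $p$ and $q$ with the same $\alpha$. Thus $\delta_{pq}=0$.

If $p,q$ are adjacent, $(*)$ gives $\delta_{pq}=\epsilon_{pq}C_{pq}$ for an integer $\epsilon_{pq}$. For a triangle $pqr$ in $R_+$, evaluating $(\pi D_q)D_pD_r$ shows that $\epsilon_{pq}=\epsilon_{qr}$.

Suppose the segments from $q$ to $R_+$ are all linked by such triangles, so that they have a common value $\epsilon$. Then $f=\pi D_q-\epsilon D_q$ annihilates $D_p$ for every $p\neq q$ in $R_+$. Since $fK=0$, it annihilates $D_q$ too. By (1), $D_q$ is an eigenvector of $\pi$.

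The linking fails only when $q=(j,\alpha)$, with $j\ge2$, is adjacent to $o_\beta$ for every $\beta\sim\alpha$. Here we use that no endpoint is adjacent to a midpoint. In this case the segment to $(j-1,\alpha)$ has a value $\epsilon$, and the others have a common value $\epsilon'$. Put $y=\sum_{0<i<j}iD_{(i,\alpha)}$. Since $KV_+=0$, we have $yD_{(j-1,\alpha)}=-jD_qD_{(j-1,\alpha)}$, while $yD_p=0$ for the other points $p\neq q$ of $R_+$. The preceding argument now gives
$$
\pi D_q=\epsilon'D_q-\frac{\epsilon-\epsilon'}{j}\,y .
$$
By induction on $j$, the $D_{(i,\alpha)}$ with $0<i<j$ are eigenvectors, so $\epsilon$ and $\epsilon'$ are eigenvalues of $\pi$. Each is 0 or 1, and integrality requires $j$ to divide their difference. Hence $\epsilon=\epsilon'$.

Every $D_q$ is therefore an eigenvector. Adjacent points have the same eigenvalue and $R_+$ is connected, so $\pi$ is 0 or 1. This proves (D).

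We can now begin to read the right-hand word. Suppose that the letter $\alpha$ occurs $t_\alpha$ times among its first $k$ letters. The points $p_\alpha=(t_\alpha,\alpha)$, with the apexes, form the *front*. Front points in neighbouring rows are adjacent. Let $Y_k$ consist of the row points to the right of the front, together with the ten interior points of the right small faces. Let $U_k$ be generated by their divisors, so that
$$
V_+=U_0\supset U_1\supset\dots\supset U_{231}=Z .
$$
When the next letter moves a front point from $p$ to $q$, the only neighbour of $p$ in $Y_k$ is $q$. So multiplication by $D_p$ has rank one on $U_k$, with kernel $U_{k+1}$.

Write $\operatorname{Ann}U$ for the space of rational classes that annihilate $U$. Then
$$
\operatorname{Ann}U_k=\mathbb QV_-+\bigl\langle D_{(\tau,\alpha)}:0\le\tau<t_\alpha\bigr\rangle . \tag{3}
$$
For $k=231$ this says that a class annihilating $Z$ is linear on the right small faces. The other cases follow by descending induction, since $D_pD_q\neq0$ at each move.

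Call a sublattice of $U_k$ a *step* if it is the kernel of a multiplication that has rank one on $U_k$. Steps are defined by the cubic form, but they do not all come from letters, so we must list them.

Call the row $\alpha$ *available* if $t_\alpha<n_\alpha$ and $(t_\alpha+1,\alpha)$ is adjacent to $p_\beta$ for all $\beta\sim\alpha$. This means that the rest of the word can be rearranged to begin with $\alpha$, without changing the pattern. Neighbouring rows cannot both be available.

For an available row put $q_j=(t_\alpha+j,\alpha)$, and let $q_m$ be the last of these points that is adjacent to all the $p_\beta$ with $\beta\sim\alpha$. For $0\le i<m$, the relation of the segment $q_iq_{i+1}$ is
$$
C_i=\sum_{\beta\sim\alpha}[p_\beta]+\kappa_i[q_{i+1}]-(\kappa_i+2)[q_i],\qquad
\kappa_i=2(t_\alpha+i)-\sum_{\beta\sim\alpha}t_\beta . \tag{4}
$$

**(E)** *Suppose $A\in Y_k$. Each step belongs to an available row, and is of one of two kinds. The* direct *step of the row is the kernel of $D_{q_0}$, whose image is generated by $C_0$. An* indirect *step is the kernel of $C_i$, for some $1\le i<m$ with $\kappa_i\ne0$. Any multiplication with this kernel has image proportional to $C_i$.*

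Apply (A) to $Y_k$. If $gZ\ne0$, then (B) gives $A\in S$, so that $S\cap Y_k=P$. In case (a) this fails, because $P$ contains an interior point of a small face and $S$ does not. In case (b) it fails because $v_d\in S$ is not adjacent to $A\in P$. So $P$ lies in the rows.

Suppose that $P=S\cap Y_k$ is a segment. A segment between different rows would have an opposite point in $Y_k$, so $P$ lies along a row. Its opposite points are not in $Y_k$, and therefore lie on the front. This gives an indirect step.

In the remaining cases take $q\in P$, in row $\alpha$. The other points of $S$ are neighbours of $q$ outside $Y_k$, so
$$
S\subset\{q,p_\alpha\}\cup\{p_\beta:\beta\sim\alpha\}.
$$
These points satisfy just one relation, and it involves every $p_\beta$. Hence $\alpha$ is available and $q=q_j$, with $1\le j\le m$.

If $j=1$ then $\gamma\propto C_0$. This relation determines the row, so $P=\{q_1\}$ and the step is direct. If $j\ge2$ then $p_\alpha\notin S$, so $\gamma\propto C_{j-1}$ with $\kappa_{j-1}=-2$, and the step is indirect. This proves (E).

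The indirect steps do occur. The class $g_i=\sum_{j=0}^{i}\kappa_jD_{q_j}$ satisfies
$$
g_if=C_i(f)\,C_i\qquad(f\in U_k). \tag{5}
$$
To check this, note that the function equal to $\kappa_j$ at each $q_j$, and to zero at the $p_\beta$, is linear on the stars of $q_1,\dots,q_i$.

Given a step, choose $f$ generating the quotient of $U_k$ by it. Scale the rational class $g$ that defines it so that $gf$ is a primitive integral functional. By (E), $g$ is then determined up to sign and $\operatorname{Ann}U_k$. So the numbers $a=|gf^2|$ and $b=|g^2f|$ are invariants of the step. From (4) and (5),
$$
(a,b)=
\begin{cases}
\bigl(|\kappa_0|,\ |\kappa_0+2|\bigr)&\text{for a direct step},\\[2pt]
\bigl(\rho,\ |\kappa_i(\kappa_i+2)|/\rho\bigr),\quad \rho=\gcd(\kappa_i,2),&\text{for an indirect step}.
\end{cases} \tag{6}
$$
In both cases $ab=h(\kappa_i)$, where $h(\kappa)=|\kappa(\kappa+2)|$.

Now let $X'$ be a second manifold of our family, and identify $H^2(X',\mathbb Z)$ with $H$ by an isomorphism of cubic forms. Primes will refer to $X'$. By (C) and (D), after interchanging its two sides if necessary, we have $K'=K$ and $V'_\pm=V_\pm$.

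**(F)** *Suppose $U'_k=U_k$, and that neither front has reached $A$. Then a step that is direct for $X'$ is direct for $X$.*

Write $U=U_k$. Suppose that $\sigma$ is the direct step of row $\alpha'$ for $X'$, but the $i$th indirect step of row $\alpha$ for $X$. Let $\sigma_0$ be the direct step of row $\alpha$ for $X$. For $X'$, it belongs to some available row $\alpha''$. We claim that $\alpha''=\alpha'$.

Suppose not. In $X$ we have $g_i\equiv\kappa_0D_{q_0}$ modulo $U$. So the class defining $\sigma$ is a multiple of the class defining $\sigma_0$, modulo $\mathbb QU+\operatorname{Ann}U$. In $X'$ this says that the front divisor of row $\alpha'$ is congruent to a multiple of that of row $\alpha''$.

By (3), there is then a linear function that is nonzero at the front point of row $\alpha'$ and vanishes on the rest of the front, except possibly in row $\alpha''$. It vanishes at the apexes, so it is a multiple of $\tau$. Hence $t'_\beta=0$ for all $\beta\sim\alpha'$, and the number $\kappa'_0$ of row $\alpha'$ is even.

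By (6), $\kappa_i$ is even, and so $C_i\equiv C_0\pmod 2$ by (4). However, relations (4) belonging to different available rows of $X'$ are never congruent modulo 2. Such rows are not neighbours and share at most one neighbour, so some front point has coefficient 1 in one relation and 0 in the other. This proves the claim.

Thus $\sigma_0$ is an indirect step of row $\alpha'$ for $X'$, say the $j$th. By (6), both $|\kappa_0|$ and $|\kappa_0'|$ equal 1 or 2. The function $h$ increases strictly along each of the sequences $-1,1,3,\dots$ and $-2,2,4,\dots$. Comparing $ab$ for the two steps gives
$$
h(\kappa'_0)=h(\kappa_i)>h(\kappa_0)=h(\kappa'_j)>h(\kappa'_0),
$$
which is absurd. This proves (F).

It remains to learn which letter each direct step represents. Put
$$
W_k=\bigl\langle D_{(\tau,\alpha)}:0<\tau<t_\alpha\bigr\rangle_{\mathbb Q}.
$$
The dimension of $\mathbb QU_i\cap W_j$ is the number of letters after the $i$th whose next repetition comes no later than the $j$th. So the spaces $U_j$ and $W_j$, for $j\le k$, determine which of the first $k$ letters are equal.

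To control $W_k$ we use the classes $E_\alpha=\sum_{p\in\alpha}D_p$, summed over whole rows, and their span $M$. On $M$ the form $Q_K$ is minus the Cartan matrix.

On the other hand, $Q_{D_p}$ vanishes on $M$ if $p$ is a row point other than an endpoint. Indeed $E_\alpha$ is affine on each strip between two rows, or between a row and an apex. So $D_pE_\alpha$ is a relation among $p$ and its two neighbours in its own row, and such a relation annihilates functions that are constant on that row. Since $-Q_K$ has nine positive eigenvalues on $M$, we conclude that, for $w\in W_{231}$,
$$
Q_{w+\mu K}\ \text{has at most one positive eigenvalue}\quad\Longrightarrow\quad\mu\ge0. \tag{7}
$$

Fix a right-hand word for $X'$ that ends with the letter $0$. We prove by induction on $k$ that there is a right-hand word for $X$ such that
$$
U_j=U'_j\quad\text{and}\quad W_j=W'_j\qquad\text{for all }j\le k. \tag{8}
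$$
This holds for $k=0$. Suppose that it holds for some $k<231$. No letter has yet occurred 42 times for $X'$, so the same is true for $X$, and neither front has reached $A$. By (F), we can rearrange the rest of the word for $X$ so that $U_{k+1}=U'_{k+1}$.

Let the next letters move front points from $p$ to $q$ in $X$, and from $p'$ to $q'$ in $X'$. Let $\kappa,\kappa'$ be the corresponding numbers $\kappa_0$. The relations $C_0$ are primitive, so
$$
D'_{p'}\equiv\nu D_p \pmod{\operatorname{Ann}U_k},\qquad D'_{q'}\equiv\pm D_q\pmod{U_{k+1}},\qquad\nu=\pm1 .
$$
Taking triple products gives $\kappa'=\nu\kappa$ and $\kappa'+2=\pm(\kappa+2)$. Hence $\kappa'=\kappa$, and $\nu=1$ unless $\kappa=0$.

By (3), $p$ is a midpoint exactly when $D_p\notin\mathbb QV_++\operatorname{Ann}U_k$. So $p$ and $p'$ are both midpoints, or neither is. In the first case $W_k$ and $W_k'$ do not change, and there is nothing more to prove. In the second case (3) gives
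$$
D'_{p'}=\nu D_p+w+\mu K,\qquad w\in W_k=W'_k ,
$$
and we must show that $\mu=0$. By (7), $\mu\ge0$.

If $\kappa\ne0$, then $D_p=D'_{p'}-w-\mu K$. Applying (7) to $X'$ gives $\mu\le0$.

If $\kappa=0$, put $g=D'_{p'}$. Then $gD_q=\nu C_0$ and $gD_q^2=0$, so $Q_g\le0$ on the kernel of $C_0$ by $(**)$. By (4), this kernel meets $M$ in the $Q_K$-orthogonal complement of $E_\alpha$, where $\alpha$ is the row of $p$. On that complement $Q_g=\mu Q_K$, and $Q_K$ has signature $(1,8)$. Again $\mu\le0$.

Thus $\mu=0$ and $W_{k+1}=W'_{k+1}$, which completes the induction.

By (8), with $k=231$, the two words differ at most by a renaming of the letters. Since the multiplicities $n_\alpha$ are distinct, the words are identical, and so are the right-hand patterns. The same argument applies on the left. This proves Reconstruction, and with it the Theorem.

How much is left to be counted? Together with [6], the Theorem places the number of diffeomorphism types that arise from fine, regular, star triangulations of the Kreuzer–Skarke polyhedra in the range
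$$
10^{250}<N_{\rm KS}<1.211\times10^{296}.
$$
We have not treated every triangulation of $\Delta$. The argument uses the rows, the slice $\tau=0$, and our particular choice for the small faces. If reconstruction holds without these restrictions, the count of [6] would raise the lower bound to about $10^{276}$. That question remains open.

## Acknowledgements

The use of strips of width one to produce many regular triangulations is due to Kaibel and Ziegler [11], and was applied to this polyhedron in [6]. The connection between nef classes of square zero and K3 fibrations goes back to Oguiso [12]. Ranks of the forms $Q_g$ have been used to compare Calabi–Yau manifolds, for example in [13], and annihilators to recover combinatorial data from cohomology in toric topology [14]. The advance of the front is an instance of the zero forcing process of [15].
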